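\documentclass{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SP}{\mathrm{Sp}}
\newcommand{\Confx}{\mathrm{Conf}^{\times}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\keyword}[1]{\textbf{#1}}

\title[Noncommutative cluster coordinates]{A Short Proof of the Noncommutative Cluster Structure on Configurations of Decorated Flags}
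\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greenberg, Kaufman, Niemeyer and Wienhard proved that configurations of decorated flags of a Jordan split group carry noncommutative cluster coordinates. In this article we give a shorter proof. In noncommutative rank 1, one identity in $\SL_2(\J)$ yields both the flip of a quadrilateral and the rotation of a triangle, uniformly in types $A_1$, $B_p$ and $G_2$. The four move and the six move come from one common pair of mutations. In higher noncommutative rank, each move is checked on a single edge or vertex of the network.
\end{abstract}

\maketitle

\section{Introduction}

The cluster structure on configurations of vectors in the plane comes from two facts about $\SL_2$. The first is the Gauss decomposition
\[
\begin{bmatrix}1&v\\0&1\end{bmatrix}\begin{bmatrix}0&-1\\1&0\end{bmatrix}
=\begin{bmatrix}1&0\\v^{-1}&1\end{bmatrix}\begin{bmatrix}v&0\\0&v^{-1}\end{bmatrix}\begin{bmatrix}1&-v^{-1}\\0&1\end{bmatrix},
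\]
which turns a unipotent parameter into a diagonal matrix, and hence into a monomial in the determinants of three vectors. The second is that unipotent parameters add. Together they give the Ptolemy relation.

Both facts survive when $v$ ranges over a Jordan algebra $\J$. Greenberg, Kaufman, Niemeyer and Wienhard \cite{GKNW} call a group \keyword{Jordan split} if it is assembled from groups $\SL_2(\J_i)$ along a root system. Its \keyword{noncommutative rank} is the number of noncommutative $\J_i$. Their main theorem extends to these groups the cluster coordinates of Fock--Goncharov \cite{FG06}, Le \cite{Le} and Goncharov--Shen \cite{GS}, and the noncommutative coordinates of Berenstein--Retakh \cite{BR} and Goncharov--Kontsevich \cite{GK}.

\subsection{Cluster coordinates on configurations of flags}
Let $\Confx_n$ be the space of $G$-orbits of $n$ pairwise transverse decorated flags. A \keyword{cluster chart} on it depends on a triangulation of the $n$-gon and, in each triangle, on an apex and a reduced word for $w_0$. We prove \cite[Theorem 1.5]{GKNW} in the precise form that it takes in \cite[Section 12]{GKNW}.

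\begin{theorem}\label{thm:main}
Let $G$ be a Jordan split group as in Section~\ref{sec:pinning}, over a field $\K$ of characteristic different from $2$ and $3$, and let $n\geq3$. The Jordan points of every cluster chart parametrize an open dense subset of $\Confx_n$. Moreover:
\begin{enumerate}
\item In noncommutative rank $0$, the charts are seeds of the cluster variety of \cite{GS}, evaluated in a field extension of $\K$.
\item In noncommutative rank $1$, the charts are polygonal seeds, with any $r$ in type $A_1$, with $r=2$ in type $B_p$ and with $r=3$ in type $G_2$. Any two are related by admissible mutations, switches and weaves.
\item In higher noncommutative rank and type $A_p$ or $C_p$, the charts are grounded wiring networks. Any two are related by square moves, leg slides and regroundings.
\end{enumerate}
\end{theorem}

Like \cite{GKNW}, we take as known the commutative theorem of \cite{GS} and the basic structure of root-graded groups. We use the definitions of \cite{GKNW} but none of its results.

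\subsection{The simplification and its sources}
The hard part is (2). In \cite{GKNW} the rotation of a triangle is treated type by type. Type $B_p$ rests on a mutation sequence from \cite{Le}, followed by a computation of both charts. The four move and the six move each need two further comparisons of rotated charts, by successive Gauss decompositions.

Our proof differs in three ways.
\begin{enumerate}
\item The rotation is a flip of a degenerate quadrilateral, performed one letter at a time. For a general word this produces cluster variables only up to frozen factors. For a power of a Coxeter element no such factors arise, and all tiles but one are digons, so that admissibility is easy to see.
\item The four move and the six move both follow from Lemma~\ref{lem:pqpq}. We mutate from both ends and meet in the middle, so no Gauss decomposition goes beyond two reflections.
\item Interpolating flags come from a factorization of unipotent groups. The case-by-case study of double cosets in the restricted Weyl group is not needed.
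\end{enumerate}

Several ideas are borrowed. Moving a letter from the bottom of a quadrilateral to its top is the reflection map of \cite{GS} and Shen--Weng \cite{SW}. It is used there in the commutative case, and in \cite{GKNW} for the braid group action. The resulting order of mutations goes back to Geiss--Leclerc--Schr\"oer \cite{GLS}. The flip and the three move are derived from additivity of potentials as in \cite{GS,GKNW}, and the mutation sequences in Propositions~\ref{prop:four} and~\ref{prop:six} are those of \cite{GKNW}. Lemma~\ref{lem:twosteps} is a Jordan version of a minor computed by Berenstein--Zelevinsky \cite{BZ}. The symmetric description of the honeycomb is that of \cite{FG06,GK}, with different signs.

\subsection{Structure of the paper}
Sections~\ref{sec:groups} and~\ref{sec:varieties} describe the groups and the noncommutative mutations. Section~\ref{sec:charts} constructs the charts and proves the exchange identity. Sections~\ref{sec:rankone} and~\ref{sec:higher} relate the charts to one another, and Section~\ref{sec:applications} passes to surfaces and positivity.

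\section{Jordan split groups}\label{sec:groups}

\subsection{Jordan pinnings}\label{sec:pinning}
The Lie algebra of $G$ is graded by a reduced root system $R$ in the sense of \cite{BM,BeZ}. We may assume that $R$ is irreducible, with simple roots $\alpha_1,\dots,\alpha_p$ and Weyl group $W$. The grading is the weight decomposition for the maximal torus $H$ of a split subgroup of type $R$. Let $L$ be the centralizer of $H$, and let $U$ and $U^-$ be the unipotent groups of the positive and negative roots. For $g\in U^-LU$ we write $[g]_0$ for the factor in $L$. All maps below are defined over $\K$, and we check identities over its algebraic closure.

The root space of $\alpha_i$ is the vector space $V_i$ of a Jordan algebra $\J_i$. The root groups $x_i(V_i)\subset U$ and $y_i(V_i)\subset U^-$ generate $\SL_2(\J_i)$, and $\Gamma_i=L\cap\SL_2(\J_i)$ is the \keyword{structure group}. Let $\chi_i$ be the homomorphism from $U$, or from $U^-$, to $V_i$ that reads off the simple root component. Its kernel is normalized by $\bar s_i=x_i(-1)y_i(1)x_i(-1)$. The $\bar s_i$ lie in the split subgroup and define the usual lifts $\bar w$. We put
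\[
w(l)=\bar wl\bar w^{-1},\qquad l^*=w_0(l)^{-1},\qquad \alpha_{i^*}=-w_0\alpha_i,\qquad s_G=\bar w_0^2 .
\]
The element $s_G$ is central and $s_G^2=1$.

The three cases of Theorem~\ref{thm:main} concern the following groups.
\begin{enumerate}
\item $G$ is simply connected and $L$ is a torus.
\item $G$ is simply connected of type $A_1$, $B_p$ or $G_2$, and only $\J=\J_p$ is noncommutative. The other $\J_i$ are equal to one field, which we take as the ground field.
\item $G$ is $\GL_{p+1}(\cR)$ or the identity component of $\SP_{2p}(\cR,\star)$, for a finite-dimensional associative algebra $\cR$ and an anti-involution $\star$.
\end{enumerate}
These are the groups for which \cite{GKNW} proves the theorem. In particular, the octonionic groups of types $A_2$ and $C_3$ are excluded there as well \cite[Section 14.3]{GKNW}. In the first two cases $L=\prod_i\Gamma_i$, and the projections $\Lambda_i\colon L\to\Gamma_i$ are the \keyword{Jordan weights}.

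\subsection{The group \texorpdfstring{$\SL_2(\J)$}{SL2(J)}}
Fix $i$ and drop it from the notation. The group $L$ acts on $V$ by $lx(v)l^{-1}=x(l\cdot v)$. On $\Gamma$ we have the involution $\theta(g)=s(g)$ and the anti-involution $\sigma(g)=\theta(g)^{-1}$. A scalar $a$ stands for the central element $\check\alpha(a)\in\Gamma$.

We use the following standard facts, see \cite{Loos}. One has $\bar sx(v)\bar s^{-1}=y(-v)$. The element $x(v)\bar s$ lies in $U^-LU$ exactly when $v$ is invertible. The set $V^\times$ of invertible elements is one $\Gamma$-orbit, and $(g\cdot v)^{-1}=\theta(g)\cdot v^{-1}$.

Define $\iota(v)=[x(v)\bar s]_0$. Conjugating the identity $x(1)\bar s=y(1)x(-1)$ by $g\in\Gamma$ gives $\iota(g\cdot1)=g\sigma(g)$ and
\begin{equation}\label{eq:gauss}
x(v)\bar s=y(v^{-1})\,\iota(v)\,x(-v^{-1}),\qquad \bar s^{-1}y(v)=y(-v^{-1})\,\iota(v)\,x(v^{-1}).
\end{equation}
It follows that
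\begin{equation}\label{eq:iota}
\iota(l\cdot v)=l\,\iota(v)\,s(l)^{-1},\quad \sigma\iota(v)=\iota(v),\quad \iota(v^{-1})=\iota(v)^{-1},\quad \iota(av)=a\,\iota(v).
\end{equation}
The map $\iota$ is an embedding. In case (3) this is clear from the matrices. Otherwise, the action of $\iota(v)$ on $V$ determines $v$ up to a sign in each simple factor, and $\iota(-1)\neq1$ in each factor of the simply connected group. We may therefore write
\[
\iota(v)\boxplus\iota(w)=\iota(v+w).
\]
This sum commutes with $\gamma\mapsto g\gamma\sigma(g)$. Computing $[x(v)y(w^{-1})]_0$ by applying \eqref{eq:gauss} to either factor gives
\begin{equation}\label{eq:hua}
\iota(v)^{-1}\iota(v+w)\iota(w)^{-1}=\iota(v^{-1}+w^{-1}).
\end{equation}

\subsection{The Weyl group in noncommutative rank 1}
Write $q=p-1$, $V=V_p$ and $\Gamma=\Gamma_p$. The norm of $\J$ extends to a $\sigma$-invariant character $N$ of $\Gamma$, with $N(a)=a^r$ on scalars and $r\geq 2$. If $p>1$, then $\Gamma$ acts on $V_q$ by $N^{-1}$, so that $r=2$ for $B_p$ and $r=3$ for $G_2$. It acts trivially on $V_i$ for $i<q$.

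Let $\Pi_i(l)$ be the product of the $\Lambda_j(l)$ over the neighbors $j$ of $i$ in the Dynkin diagram, with $\Lambda_p(l)$ replaced by its norm. Then $s_i$ changes only the $i$-th component of $l$, and
\begin{equation}\label{eq:weyl}
\Lambda_i(s_il)=\Pi_i(l)\,\theta(\Lambda_il).
\end{equation}
For $i<p$ this is \eqref{eq:iota} with $v=1$. For $i=p$ it holds on $\Gamma$ and on $H$, which generate $L$. When $r=2$, the \keyword{weave} of $X\in\Gamma$ is $N(X)\theta(X)$.

\begin{lemma}\label{lem:weave}
Let $w\in W$ be written with $\varepsilon$ letters $s_p$. There is a cocharacter $\lambda$ of $H$ such that $w(X)=\theta^\varepsilon(X)\lambda(N(X))$ for $X\in\Gamma$. If $w\alpha_p=\alpha_p$, then $w(X)=X$ for even $\varepsilon$, while for odd $\varepsilon$ we have $r=2$ and $w(X)$ is the weave of $X$. In particular, $X^*$ is $\sigma(X)$ or its weave.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq:weyl} by induction. If $w\alpha_p=\alpha_p$, restricting to scalars gives $\check\alpha_p=(-1)^\varepsilon\check\alpha_p+r\lambda$, which determines $\lambda$. For the last claim take $w=w_0s_p$.
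\end{proof}

\section{Noncommutative cluster varieties}\label{sec:varieties}

\subsection{Polygonal seeds}
We write the definitions of \cite{GKNW24} and \cite[Section 6]{GKNW} with words in place of pictures. Consider a quiver with commutative nodes of weight $1$ and noncommutative nodes of weight $r$. The noncommutative nodes are the oriented arcs of a tiling of a disk. Let $\epsilon_{jk}$ be the signed number of arrows from $j$ to $k$.

An arc with variable $X$ is written as $X$ or $\theta(X)$ when traversed forwards, and as $\sigma(X)$ or $X^{-1}$ when traversed backwards. The symbols $X$ and $\sigma(X)$ have \keyword{degree} $\delta=1$, and the other two have degree $\delta=-1$. Each tile carries a word that lists its sides counterclockwise, given up to the rotation $YZ\sim Z\theta(Y)$. We call this class of words a \keyword{polygon} and its members \keyword{angles}.

\begin{definition}\label{def:seed}
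These data form a \keyword{polygonal seed} if the following hold.
\begin{enumerate}
\item[(i)] For noncommutative nodes, $\epsilon_{jk}\equiv\delta_j\delta_k \pmod r$ if $j$ precedes $k$ in an angle, and $\epsilon_{jk}\equiv0\pmod r$ if they share no polygon.
\item[(ii)] For every side $k$ of a polygon there is an angle in which $\epsilon_{kj}>0$ for the sides $j$ before $k$, and $\epsilon_{jk}>0$ for the sides $j$ after $k$.
\end{enumerate}
A \keyword{Jordan point} gives the commutative variables values in $\K^\times$ and the others values in $\Gamma$, such that all angles lie in $\iota(V^\times)$.
\end{definition}

By \eqref{eq:iota}, it suffices to test one angle in each polygon, or its inverse. \emph{For a digon, condition \textup{(ii)} follows from \textup{(i)}}, since it only asks that $\epsilon_{jk}\neq0$.

Taking $\J=\mathbb Q$ and $N(X)=X^r$ gives an ordinary seed, the \keyword{split specialization}. Mutation changes the quiver as it does there. At a commutative node it uses the ordinary exchange relation, with $N(X)$ in place of $X^r$, and keeps the polygons.

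At a noncommutative node $X$, write the two angles provided by (ii) as $PX^{-1}Q$ and $\tilde P\theta(X)\tilde Q$. The new variable is given symbolically by
\begin{equation}\label{eq:mutation}
X'=M\,\tilde P\theta(X)\sigma(P)+M'\,\sigma(\tilde Q)X^{-1}Q .
\end{equation}
Here $M$ and $M'$ are the unique monomials in commutative variables and norms for which \eqref{eq:mutation} specializes to the ordinary exchange relation. The sum means either of the \keyword{angle summation formulas}
\begin{align}
\theta(\tilde Q)X'\theta(P)&=M\,\theta(\tilde Q)\tilde P\theta(X)\ \boxplus\ M'\,X^{-1}Q\theta(P),\label{eq:sumone}\\
\tilde P^{-1}X'Q^{-1}&=M\,\theta(X)\sigma(P)Q^{-1}\ \boxplus\ M'\,\tilde P^{-1}\sigma(\tilde Q)X^{-1},\label{eq:sumtwo}
\end{align}
which are equivalent by \eqref{eq:hua}. The new polygons are
\begin{equation}\label{eq:newpolygons}
P\theta(\tilde Q)X'\qquad\text{and}\qquad\sigma(X')\theta(\tilde P)Q .
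\end{equation}

Mutation preserves (i). At a commutative node it changes the relevant $\epsilon_{jk}$ by multiples of $r$. At a noncommutative node it adds, modulo $r$, exactly $\delta_j\delta_k$ arrows from each $j$ in $Q\tilde Q$ to each $k$ in $P\tilde P$, as \eqref{eq:newpolygons} requires. A mutation is \keyword{admissible} if it also preserves (ii).

A \keyword{switch} replaces a variable $X$ by $\sigma(X)$. We call seeds \keyword{related} if they are connected by admissible mutations, switches and, for $r=2$, weaves. Mutating twice at a noncommutative node gives a switch, by \eqref{eq:hua} applied to $v+w$ and $-w$.

\begin{remark}
In the pictures of \cite{GKNW}, the angle indicator of $k$ points to the base point of the angle in (ii). Normalize that angle by $\delta_k=-1$. The arrow between $k$ and another side $j$ is then parallel if $\delta_j=1$ and crossing if $\delta_j=-1$, and the rest of $\epsilon_{jk}$ consists of paired arrows. The angles of \cite{GKNW} are ours multiplied by norms.
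\end{remark}

\subsection{Networks}
A \keyword{network} is a bipartite graph with edge weights in $\cR^\times$ whose counterclockwise product at each interior vertex is $1$. These weightings are its Jordan points. Vertices of degree two may be inserted or contracted. Some edges, the \keyword{legs}, run to the ground side of their triangle and may cross other edges. There are three moves.

For a \keyword{square move}, let $a_1,\dots,a_4$ be the weights clockwise around a square face, with $a_1$ running from white to black. The four corners change color, the weights away from the square are kept, and $a_1$ is replaced by
\begin{equation}\label{eq:square}
a_1'=a_3+(a_4a_1a_2)^{-1}.
\end{equation}
The vertex relations force the other three new weights, so only \eqref{eq:square} ever has to be checked.

A \keyword{leg slide} moves the foot of a leg of weight $g$ along the graph. It multiplies edges traversed from white to black by $g$ on the left, and edges traversed from black to white by $g^{-1}$ on the right. A \keyword{regrounding} chooses a new ground side for a planar network in a triangle.

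\section{Cluster charts on configurations of flags}\label{sec:charts}

\subsection{Pairs of flags}
A \keyword{decorated flag} is a coset $gU$. A pair $(A,B)$ is in \keyword{position} $w$ if it is $G$-equivalent to $(U,\bar wlU)$ with $l\in L$. We call $l(A,B)=l$ the \keyword{$L$-distance} and put $n(A,B)=\bar wl$. Flags in position $w_0$ are \keyword{transverse}.

\begin{lemma}\label{lem:gallery}
The $L$-distance is well defined. Suppose that $\ell(ww')=\ell(w)+\ell(w')$. Then $(A,C)$ is in position $ww'$ if and only if there is a flag $B$ with $(A,B)$ in position $w$ and $(B,C)$ in position $w'$. This flag is unique up to its decoration, and $n(A,C)=n(A,B)\,n(B,C)$.
\end{lemma}
\begin{proof}
Let $U_w=U\cap\bar wU^-\bar w^{-1}$. Such groups are directly spanned by their root groups in any order \cite[14.4]{Borel}. Hence a flag in position $w$ from $U$ has the form $u\bar wlU$ with $u\in U_w$, and $u$ and $l$ are unique because the Gauss decomposition is. For the same reason, multiplication $U_w\times\bar wU_{w'}\bar w^{-1}\to U_{ww'}$ is bijective. This is the second claim.
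\end{proof}

We abbreviate the flag $g^{-1}\bar w_0^{-1}U$ to $U^-g$. For transverse flags,
\[
l(U^-g,hU)=[gh]_0\qquad\text{and}\qquad l(s_GB,A)=l(A,B)^* .
\]

\subsection{Elementary configurations and their potentials}
We draw flags $C,C'$ along the top of a strip and flags $B,B'$ along its bottom, from left to right. The $L$-distances along the left and right sides are denoted by $l_-$ and $l_+$.

\begin{lemma}\label{lem:potential}\leavevmode
\begin{enumerate}
\item Let $(B',B)$ be in position $s_i$, with both flags transverse to $C$, and put $b=l(B',B)$. Then $(C,B,B')$ is equivalent to $(U^-,\,l_-U,\,y_i(-t)l_+U)$, where $\iota(t)=s_i(l_+)\,b\,l_-^{-1}$.
\item Let $(C,C')$ be in position $s_{i^*}$, with both flags transverse to $B$, and put $c=l(C,C')^*$. Then $(C,C',B)$ is equivalent to $(U^-l_-,\,U^-l_+x_i(t),\,U)$, where $\iota(t)=l_+^{-1}\,c\,s_i(l_-)$.
\end{enumerate}
\end{lemma}
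\begin{proof}
In (1), normalize $C$ and $B$. Then $B'\in x_i(v)\bar s_iLU$, and $v$ is invertible by transversality. Now \eqref{eq:gauss} gives the normal form, and also $y_i(t)\in U\bar s_i\iota(t)U$. Thus $n(B',B)=l_+^{-1}\bar s_i\iota(t)l_-$. Part (2) is the same, with $x_i(-t)\in U^-\iota(t)\bar s_iU^-$ and $n(C,C')=\bar w_0\,l_-\iota(t)\bar s_il_+^{-1}\,\bar w_0^{-1}$.
\end{proof}

We label these two configurations by the \keyword{letters} $i$ and $\bar i$, and call $t\in V_i^\times$ the \keyword{potential}. The next lemma is the basis of both the flip and the rotation.

\begin{lemma}[Exchange identity]\label{lem:exchange}
Let $(B',B)$ and $(C,C')$ be in positions $s_i$ and $s_{i^*}$, with $b$ and $c$ as above. Suppose that the three pairs defining $e=l(C,B')$, $e'=l(C',B)$ and $l_+=l(C',B')$ are transverse.
\begin{enumerate}
\item If $C$ and $B$ are transverse and $l_-=l(C,B)$, then
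\[
l_+^{-1}e'b^{-1}=l_+^{-1}c\,s_i(e)\ \boxplus\ e^{-1}l_-b^{-1}.
\]
\item If $(C,B)$ is in position $w_0s_i$, then $e'=c\,s_i(e)\,b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Normalize $B'=U$ and $C=U^-e$. Then $C'=U^-l_+x_i(t)$ with $\iota(t)=l_+^{-1}c\,s_i(e)$, and $B=x_i(v)\bar s_ibU$ for some $v\in V_i$. Hence $e'=l_+\iota(t+v)b$. In (1) we have $l_-=e\,\iota(v)b$. In (2) the flag $B$ lies between $C$ and $B'$, so $v=0$ by Lemma~\ref{lem:gallery}.
\end{proof}

\subsection{Cluster charts}
Consider a transverse triple $(A_1,A_2,A_3)$ with \keyword{apex} $A_1$, and write $l_{jk}=l(A_j,A_k)$. Let $\mathbf i=i_1\cdots i_m$ be a reduced word for $w_0$. By Lemma~\ref{lem:gallery} there is a gallery $A_2=B_0,B_1,\dots,B_m=A_3$ of type $\mathbf i$, unique up to decorations.

Put $w_k=s_{i_1}\cdots s_{i_k}$ and $D_k=\{j: w_k^{-1}\alpha_j<0\}$. In noncommutative rank at most $1$, the \keyword{interpolating sequence} is this gallery, decorated so that
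\[
l(B_k,A_2)=\prod_{j\in D_k}\Lambda_j(l_{32}).
\]
Thus $B_k$ depends only on $w_k$. In terms of $b_k=l(B_k,B_{k-1})$ the condition reads
\begin{equation}\label{eq:ground}
b_k=\begin{cases}w_{k-1}^{-1}(\Lambda_jl_{32})&\text{if }w_{k-1}\alpha_{i_k}=\alpha_j,\\ 1&\text{if }w_{k-1}\alpha_{i_k}\text{ is not simple.}\end{cases}
\end{equation}
In higher noncommutative rank, each diagonal entry of $l_{32}$ is instead assigned to one step of the gallery, see Section~\ref{sec:higher}.

The chart records the $b_k$ and the $l_k=l(A_1,B_k)$. Its \keyword{points} are the families of such elements that satisfy
\begin{equation}\label{eq:point}
s_{i_k}(l_k)\,b_k\,l_{k-1}^{-1}=\iota(t_k)\quad\text{for some }t_k\in V_{i_k}^\times\qquad(1\leq k\leq m).
\end{equation}
We will see that these are the Jordan points of a seed or network.

The charts for the other two apexes are obtained by the twisted cyclic shift $(A_1,A_2,A_3)\mapsto(s_GA_2,A_3,A_1)$. For an $n$-gon with vertices numbered counterclockwise, orient all edges by the order $1,n,n-1,\dots,2$. List each triangle counterclockwise from its first vertex in this order, choose a chart for it, and glue the charts along the $L$-distances of the diagonals.

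\begin{proposition}\label{prop:points}
The points of a chart parametrize an open dense subset of $\Confx_n$.
\end{proposition}
\begin{proof}
Given a point for a triangle, set
\begin{equation}\label{eq:normalform}
A_1=U^-,\qquad B_k=y_{i_1}(-t_1)\cdots y_{i_k}(-t_k)\,l_kU .
\end{equation}
By Lemma~\ref{lem:potential} these flags have the given $l_k$ and $b_k$, so they form the interpolating sequence of $(B_0,B_m)$. Conversely, that lemma puts into this form every triple for which all $B_k$ are transverse to $A_1$. A transverse pair has trivial stabilizer and is determined up to $G$ by its $L$-distance, so triangles glue uniquely. The resulting open set is nonempty, hence dense, because $(G/U)^n$ is irreducible.
\end{proof}

For $n>3$ we tacitly restrict to the open dense set of points where the remaining pairs are also transverse.

\subsection{General strategy}\label{sec:strategy}
Triangulations are connected by flips, and reduced words by braid moves. So it remains to treat a flip, the braid moves, and the change of apex for one word.

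Since $l(C,B)=l(s_GB,C)^*$, a triangle with apex $s_GB$ can be turned upside down and described by barred letters. Take a quadrilateral with an interpolating sequence along its bottom $A_2A_3$ and another, read backwards, along its top $A_1A_4$. Its two triangulations then correspond to \keyword{double words} $\mathbf i\bar{\mathbf j}$ and $\bar{\mathbf j}\mathbf i$. A flip is therefore a sequence of interchanges $i\bar j\to\bar ji$. Generically every top flag is transverse to every bottom flag, since the top can be moved by $G$ independently of the bottom.

\section{Lower noncommutative rank}\label{sec:rankone}

\subsection{Elementary seeds and the commutative theorem}
By \eqref{eq:point}, a letter $i$ changes only the $i$-th component of the $L$-distance. Its quiver has one node $z_j$ on each level $j\neq i$, two nodes $z_\pm=\Lambda_i(l_\pm)$ on level $i$, and a \keyword{ground node} $b$. The ground node is omitted when \eqref{eq:ground} sets it to $1$. The arrows are
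\[
z_-\to z_+\to b\to z_-,\qquad\text{with half arrows }z_+\to z_j\to z_-\text{ for each neighbor $j$ of $i$}.
\]
For $\bar i$ the ground node is $c$ and all arrows are reversed. The quiver of a word is the amalgamation of these. It also has half arrows between ground nodes of different levels \cite{GS}, which will play no role.

\begin{theorem}[Goncharov--Shen \cite{GS}]\label{thm:GS}
For a split simply connected group over $\mathbb Q$, any two cluster charts on $\Confx_n$, together with their quivers, are connected by mutations.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Over a splitting field $LU$ is a Borel subgroup, and each $s_i$ is a product of commuting simple reflections. So $\mathbf i$ unfolds to a reduced word, and the components of our coordinates are the coordinates of \cite{GS} for that word. Charts and mutations are defined over $\mathbb Z$ and are birational over every field. Hence Theorem~\ref{thm:GS} applies in our characteristic too.
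\end{proof}

For the rest of this section the noncommutative rank is $1$, and variables on level $p$ are written in capitals. By \eqref{eq:weyl}, the potential of a letter $i$ is given by
\begin{equation}\label{eq:monomials}
t=\frac{b\,\Pi}{z_-z_+}\quad(i<p),\qquad\qquad\iota(t)=\Pi\,\theta(X_+)\,b\,X_-^{-1}\quad(i=p),
\end{equation}
where $\Pi=\Pi_i(l_\pm)$. The first formula also holds for $\bar i$, with $c$ in place of $b$. We attach polygons to the letters $p$ and $\bar p$:
\begin{equation}\label{eq:polygons}
p\colon\ X_+^{-1}X_-\,b^{-1},\qquad\qquad\bar p\colon\ X_+^{-1}\,c\,\theta(X_-).
\end{equation}
They satisfy Definition~\ref{def:seed}, and by \eqref{eq:monomials} the Jordan points are exactly the points \eqref{eq:point}. Applying $*$ turns a barred seed into the unbarred seed of the reversed word. By Lemma~\ref{lem:weave} this, like the identification \eqref{eq:ground} used in gluing, consists of switches and weaves.

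We use Theorem~\ref{thm:GS} only to avoid comparing quivers. In the split specialization a quiver is encoded by the $2$-form
\[
\Omega=\sum_{j\to k}d_{jk}\,\dlog z_j\wedge\dlog z_k ,
\]
where $d_{jk}$ is the larger weight of the two nodes and half arrows count one half. Mutation preserves this form \cite{FG09}, so all charts have the same $\Omega$. This gives the following.

\begin{lemma}\label{lem:quiver}
If two seeds obtained from charts by mutation have the same variables in the split specialization, then they have the same quiver.\qed
\end{lemma}

All computations below are valid in the split specialization. To identify two seeds it is therefore enough to compare their variables and polygons.

\subsection{Flip}
\begin{proposition}\label{prop:flip}
For $i\neq j$ the words $i\bar j$ and $\bar ji$ have the same seed. The seeds of $i\bar i$ and $\bar ii$ differ by one admissible mutation.
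\end{proposition}
\begin{proof}
The first claim is immediate from the elementary seeds. In $i\bar i$ the middle node has arrows from $z_-$ and $z_+$, and arrows to $b$, $c$ and the neighboring levels. Mutating there gives the quiver of $\bar ii$.

Apply $\Lambda_i$ to Lemma~\ref{lem:exchange}(1). For $i<p$ this gives the exchange relation $ee'=z_-z_++bc\,\Pi$. For $i=p$, the angles at the middle node are $\sigma(b)e^{-1}X_-$ and $c\,\theta(e)\sigma(X_+)$, and we obtain exactly \eqref{eq:sumone}. The new polygons $\sigma(b)X_+^{-1}e'$ and $\sigma(e')\theta(c)X_-$ are rotations of those that \eqref{eq:polygons} assigns to $\bar pp$.
\end{proof}

\subsection{Rotation}
Since $w_0=-1$, the word $\mathbf i=(1\,2\cdots p)^{m/p}$ and all its cyclic shifts are reduced words for $w_0$. The ground node on level $p$ belongs to the last letter of $\mathbf i$. In other words, $p\notin D_k$ for $k<m$.

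\begin{proposition}\label{prop:rotation}
For this word, the charts of $(A_1,A_2,A_3)$ and $(s_GA_3,A_1,s_GA_2)$ are related.
\end{proposition}
\begin{proof}
\emph{The degenerate quadrilateral.} Let $B_0,\dots,B_m$ interpolate from $A_2$ to $A_3$, and let $E_0,\dots,E_m$ interpolate from $A_1$ to $s_GA_2$. Put $c_k=l(E_k,E_{k-1})^*$. Up to decorations the two sequences form one gallery of type $\mathbf{ii}$. Hence $E_k$ and $B_k$ are transverse, while $(E_k,B_{k-1})$ is in position $w_0s_{i_k}$. Generically $E_k$ is also transverse to $B_j$ for $j>k$, because the gallery can be continued from $B_k$ by steps transverse to $E_k$.

For $e_k=l(E_k,B_k)$, Lemma~\ref{lem:exchange}(2) gives
\begin{equation}\label{eq:reflect}
e_{k-1}=c_k\,s_{i_k}(e_k)\,b_k .
\end{equation}
Starting from $e_0=l_{12}$ and using \eqref{eq:ground}, we obtain
\begin{equation}\label{eq:left}
e_k=w_k^{-1}\Big(\prod_{j\notin D_k}\Lambda_j(l_{12})\prod_{j\in D_k}\Lambda_j(l_{32})^{-1}\Big).
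\end{equation}
In the split specialization all exponents in \eqref{eq:left} are nonnegative, since they are coefficients of the positive coroots $\pm w_k^{-1}\check\alpha_j$. For $k<m$, Lemma~\ref{lem:weave} shows that $\Lambda_p(e_k)$ is $\theta^\varepsilon(\Lambda_pl_{12})$ times a central monomial.

Give the quadrilateral with top $E_k,\dots,E_0$ and bottom $B_k,\dots,B_m$ the double word
\[
\mathbf d_k=i_{k+1}\cdots i_m\ \bar i_k\cdots\bar i_1 .
\]
Its left side is $e_k$, and $\mathbf d_0$ and $\mathbf d_m$ are the two charts. We pass from $\mathbf d_{k-1}$ to $\mathbf d_k$ in two steps. First we \emph{reflect}: the first letter $i_k$ becomes $\bar i_k$, and $e_{k-1}$ becomes $e_k$. Then we move $\bar i_k$ to the right by interchanges. In every double word that occurs, we eliminate the left side by substituting \eqref{eq:left}. We show by induction that the resulting variables and polygons are those of a seed related to the first chart.

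\emph{Reflections.} By \eqref{eq:reflect} and \eqref{eq:polygons}, a reflection changes neither the variables nor the polygons after substitution. Call a $2$-form negligible if it involves only the components of $l_{12}$ and $l_{32}$. Up to negligible forms and a common weight, the form of the first letter changes from
\[
\dlog z_+\wedge\dlog\frac{b\,\Pi^{1/2}}{z_-}\qquad\text{to}\qquad\dlog z_+\wedge\dlog\frac{z_-'}{c\,\Pi^{1/2}} ,
\]
where $z_-$ and $z_-'$ are the old and new left variables. These forms agree, because \eqref{eq:reflect} says that $z_-z_-'=bc\,\Pi$. Interchanges preserve the form too. So every double word in the process has the form $\Omega$, up to a negligible one. This means that the quiver of the current seed is that of the double word after substitution, except for arrows among the components of $l_{12}$ and $l_{32}$.

\emph{Interchanges.} Suppose that $\bar i_k$ passes $i_j$, where $j>k$ and $i_j=i_k$. The exchange monomials are $z_-z_+$ and $b_jc_k\Pi$. Every other letter occurs between places $k$ and $j$, so a component of $e_k$ can appear only as $z_-$. By \eqref{eq:left} it has nonnegative exponents and involves neither $c_k$ nor $b_j$. Thus the substitution cancels no arrow at this node and reverses none. The relation of Proposition~\ref{prop:flip} is therefore still the mutation.

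\emph{Admissibility.} All polygons are digons, except for the triangle of the letter $i_m$. Until the last mutation this triangle does not touch the left side, and $e_k$ does not involve its ground node. So its three arrows are those of an elementary seed. After the last mutation we have the variables and polygons of $\mathbf d_m$, and hence its seed, by Lemma~\ref{lem:quiver}.
\end{proof}

\subsection{Changing the reduced expression}
A braid move leaves the flags outside its segment unchanged. By \eqref{eq:normalform} it therefore preserves the product
\[
\eta=\cdots y_{i_{k+1}}(t_{k+1})\,y_{i_k}(t_k)
\]
over the segment. In particular it preserves $\chi_i(\eta)$, the sum of the potentials on level $i$. Only the first and last letter of a segment can have ground nodes, because the other roots $w_{k-1}\alpha_{i_k}$ are positive combinations of those two.

Interchanging two commuting letters does not change the seed. Next consider adjacent $i$ and $j$ with $i<p$, and three consecutive letters $iji$ or $\bar i\bar j\bar i$ with no ground node in the middle. Let $z_0,z_1,z_2$ be the variables on level $i$, and let $t,t'$ be the outer potentials. Let $\zeta$ be the contribution to $\Pi$ of the other neighbor of $i$, or $1$ if there is none. The exchange relation at $z_1$ is $\zeta z_1\tilde z=b\,\Pi z_2+b'\,\Pi'z_0$, so by \eqref{eq:monomials}
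\begin{equation}\label{eq:add}
\tilde z=\frac{z_0z_2}{\zeta}\,(t+t').
\end{equation}
This mutation is admissible, since the only polygon whose arrows can change is a digon belonging to the middle letter.

This settles the \keyword{three move}. There $t+t'$ is the middle potential of $jij$, so $\tilde z$ is the interior variable of $jij$ by \eqref{eq:monomials}. For the other two moves we need one more invariant of $\eta$.

\begin{lemma}\label{lem:twosteps}
Consider a word in $p$ and $q$ with generic potentials. Let $v_k$ be the potentials on level $p$, and let $S_k$ be the sum of the potentials on level $q$ that come after $v_k$ in the word. Then
\[
[\bar s_p^{-1}\bar s_q^{-1}\eta]_0=\iota\Big(\sum_kS_kv_k\Big)\,\check\alpha_q(a),\qquad a=\chi_q(\eta).
\]
\end{lemma}
\begin{proof}
We have $\eta=\big(\prod_ky_q(S_k)y_p(v_k)y_q(-S_k)\big)\,y_q(a)$. Conjugate the $k$-th factor by $\bar s_q^{-1}$ and apply \eqref{eq:gauss} to $\bar s_q^{-1}y_q(S_k)$. Since $x_q$ commutes with $y_p$ and $\langle\check\alpha_q,\alpha_p\rangle=-1$, the result is a $U^-$-conjugate of $y_p(S_kv_k)$. If $S_k=0$, it instead lies in the kernel of $\chi_p$. Hence $\bar s_q^{-1}\eta\in\eta'\check\alpha_q(a)U$ with $\eta'\in U^-$ and $\chi_p(\eta')=\sum S_kv_k$. Finally, $[\bar s_p^{-1}\eta']_0=\iota(\chi_p(\eta'))$ by \eqref{eq:gauss}.
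\end{proof}

\begin{lemma}\label{lem:pqpq}
Consider four consecutive letters $pqpq$ with potentials $v_1,a_1,v_2,a_2$ and variables $X_0,X_1,X_2$ and $z_0,z_1,z_2$. Suppose that only the first and last letters may have ground nodes, called $F$ and $f$. Let $\zeta$ be the variable on level $p-2$, and read absent nodes as $1$. Mutating at $z_1$ and then at $X_1$ gives
\[
\tilde z=\frac{z_0z_2}{\zeta}(a_1+a_2),\qquad\tilde X=\frac{z_2}{\zeta}\,\iota\big((a_1+a_2)v_1+a_2v_2\big)X_0,
\]
with new polygons $\sigma(\tilde X)X_0$ and $\sigma(F)\sigma(X_2)\tilde X$.
\end{lemma}
\begin{proof}
The first formula is \eqref{eq:add}. Initially $z_1$ has arrows from $z_0,f,X_2$ and to $z_2,X_1$, while $X_1$ has arrows from $X_0,z_1$ and to $X_2,F,z_0$. After the first mutation, $X_1$ has one arrow from each of $X_0$ and $f$, has $r-1$ arrows from $X_2$, and has arrows to $F$ and $\tilde z$. Its angles are $\sigma(F)X_1^{-1}X_0$ and $\theta(X_1)X_2^{-1}$. So \eqref{eq:newpolygons} gives the stated polygons, and \eqref{eq:sumtwo} reads
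\[
\tilde XX_0^{-1}=\tilde z\,\theta(X_1)FX_0^{-1}\ \boxplus\ fN(X_2)\,\theta(X_2)X_1^{-1}.
\]
By \eqref{eq:monomials}, the two terms are $z_2/\zeta$ times $\iota((a_1+a_2)v_1)$ and $\iota(a_2v_2)$.
\end{proof}

\begin{proposition}[Four move]\label{prop:four}
In type $B_p$, charts that differ by $pqpq\leftrightarrow qpqp$ are related.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:pqpq} to the first chart. Let $a_1',v_1',a_2',v_2'$ be the potentials of $qpqp$, and let $z_1',X_1'$ be its interior variables. Since $a_1'+a_2'=a_1+a_2$, mutating the second chart at $z_1'$ also produces $\tilde z$. Lemma~\ref{lem:twosteps} gives $(a_1+a_2)v_1+a_2v_2=a_2'v_1'$. With \eqref{eq:monomials} this says that $\tilde X=N(X_1')\theta(X_1')$, the weave of $X_1'$.

The new polygons thus become $X_1'^{-1}X_0$ and $X_2^{-1}X_1'\sigma(F)$. These are the polygons of $qpqp$, because its last ground node is $s_qs_ps_q(F)$, the weave of $F$.
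\end{proof}

\begin{proposition}[Six move]\label{prop:six}
In type $G_2$, the chart with apex $A_1$ and word $qpqpqp$ is related to the chart with apex $A_2$ and word $pqpqpq$.
\end{proposition}
\begin{proof}
Here $s_G=1$ and $X^*=\sigma(X)$. The first chart has potentials $a_1,v_1,\dots,a_3,v_3$ and variables $z_0,\dots,z_3$ and $X_0,\dots,X_3$. Its ground nodes are $f$ on the first letter and $F$ on the last.

Write the second chart as $\bar q\bar p\bar q\bar p\bar q\bar p$, with top flags $A_1=C_0,\dots,C_6=A_3$ and potentials $a_k',v_k'$. Its variables are $z_0,z_1',z_2',f$ and $X_0,X_1',X_2',F$. Its ground nodes are $z_3$ on the first letter and $\sigma(X_3)$ on the last.

In the normalization \eqref{eq:normalform} we have $A_3=\eta^{-1}l_6U$, and hence $C_2=U^-\bar s_p^{-1}\check\alpha_q(z_3)\bar s_q^{-1}\eta$. Lemma~\ref{lem:twosteps} computes $l(C_2,A_2)$:
\begin{equation}\label{eq:sixone}
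z_1'=z_0z_3(a_1+a_2+a_3),\qquad X_1'=z_3\,\iota\big((a_2+a_3)v_1+a_3v_2\big)X_0 .
\end{equation}

Two more identities involve only one step of a gallery. Let $A=U$, $A'=U^-l$ and $A''\in u\bar w_0LU$ with $u\in U$. If $B$ is a first step of type $i$ from $A$ towards $A''$, then $B=u\bar s_i\,l(A,B)U$, so that
\[
l(A',B)=l(A',A)\,\iota(\chi_i(u))\,l(A,B).
\]
Take $(A,A',A'')=(A_2,A_1,A_3)$ and $B=B_1$. Then $l(A,B)=\check\alpha_q(-f)$, and Lemma~\ref{lem:potential}(2) gives $\chi_q(u)=-(a_1'+a_2'+a_3')$. Therefore
\begin{equation}\label{eq:sixtwo}
z_1=z_0f(a_1'+a_2'+a_3').
\end{equation}
Taking $(A_3,A_1,A_2)$ and $B=B_5$ gives $X_2=X_3\iota(v)F$ with $v=\chi_p(u)$. Interchanging $A_1$ and $A_2$ inverts $u$ and replaces $B_5$ by $C_5$. It gives $\sigma(X_2')=\sigma(F)\iota(-v)(-\sigma(X_3))$. Hence $X_2'=X_2$.

Now apply Lemma~\ref{lem:pqpq} to the middle four letters of the first chart. This replaces $z_2$ by $\tilde z=z_1z_3(a_2+a_3)$ and, by \eqref{eq:sixone}, replaces $X_1$ by $X_1'$. The node $z_1$ then has arrows from $z_0,\tilde z$ and to $f,z_3,X_0$. It has only one noncommutative neighbor, so mutation there is admissible. The result is $z_1'$, since \eqref{eq:sixone} and \eqref{eq:monomials} give
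\[
z_1z_1'=fz_3N(X_0)+z_0\tilde z .
\]
Mutating the second chart at $z_2'$ gives $\tilde z'=z_1'f(a_2'+a_3')$. By \eqref{eq:sixtwo} it satisfies the same equation, so $\tilde z'=\tilde z$.

The two seeds now have the same variables. The polygons of the first are $\sigma(X_1')X_0$, $\sigma(X_2)X_1'$ and $X_3^{-1}X_2F^{-1}$. They are rotations of $X_1'^{-1}\theta(X_0)$, $X_2^{-1}\theta(X_1')$ and $F^{-1}\sigma(X_3)\theta(X_2)$, which are the polygons of the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Proposition~\ref{prop:rotation} relates the three charts of a triangle that use the Coxeter word. Every other chart of the triangle is related to one of these, by braid moves in type $B_p$ and by Proposition~\ref{prop:six} in type $G_2$. Proposition~\ref{prop:flip} gives the flips. All mutations take place at interior nodes of a triangle or quadrilateral, so they commute with gluing to the rest of the $n$-gon.
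\end{proof}

\section{Higher noncommutative rank}\label{sec:higher}

\subsection{Type \texorpdfstring{$A_p$}{Ap}}
Let $G=\GL_{p+1}(\cR)$, and write $l[j]$ for the $j$-th diagonal entry of $l\in L$. We split the gallery from $A_2$ to $A_3$ into steps of two kinds. A \keyword{bridge} is a letter $i$ with $b=1$. A leg multiplies the $j$-th decoration by some $g\in\cR^\times$, and so sends $l[j]$ to $l[j]g$. There is one leg for each entry of $l_{32}$. The Jordan weights of \cite{GKNW} prescribe where the legs go, and we allow every placement.

The network has horizontal strands $1,\dots,p+1$, numbered downwards. An edge of strand $j$ has weight $l[j]$ if its right end is white, and $l[j]^{-1}$ otherwise. A leg has weight $g$ and hangs from a white vertex. A bridge $i$ has weight $l_-[i]^{-1}l_+[i]$ and joins a white vertex on strand $i$ to a black vertex on strand $i+1$. Barred letters are drawn by turning this picture upside down.

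For a bridge, \eqref{eq:point} says that only the entries $i$ and $i+1$ change, and that
\begin{equation}\label{eq:bridge}
t=l_+[i+1]\,l_-[i]^{-1}=l_-[i+1]\,l_+[i]^{-1}.
\end{equation}
The second equality is the relation at the black vertex. So the points of the chart are the Jordan points of the network.

Changing a decoration one step earlier or later is a leg slide, as one reads off from the weights. Hence all placements of legs are related, and we may slide the legs away from any part of the network. The interchanges of commuting letters, and of $i$ with $\bar j$ for $i\neq j$, only contract and insert vertices of degree two.

\begin{proposition}
The moves $i\bar i\to\bar ii$ and $(i,i+1,i)\to(i+1,i,i+1)$ are square moves.
\end{proposition}
\begin{proof}
In both cases the graphs differ by a square move at the enclosed face, and the outer weights depend only on the outer flags. It remains to check \eqref{eq:square}.

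For $i\bar i$, the weights clockwise from the top edge are $e[i]^{-1}$, $\,e[i]l_+[i]^{-1}$, $\,e[i+1]$ and $l_-[i]^{-1}e[i]$. So we need
\[
e'[i]=e[i+1]+l_+[i]\,e[i]^{-1}l_-[i],
\]
which is the $i$-th entry of Lemma~\ref{lem:exchange}(1).

For the three move, let $l_0,\dots,l_3$ be the $L$-distances and $t_1,t_2,t_3$ the potentials, and start at the right bridge. Then $a_4a_1=l_0[i]^{-1}l_3[i]$, $a_2=l_2[i+1]^{-1}$ and $a_3=l_1[i+1]$. By \eqref{eq:bridge}, the right side of \eqref{eq:square} is $(t_1+t_3)\,l_0[i]$. The corresponding edge of the new network has weight $l_2'[i+1]=t_2'\,l_0[i]$. These agree, since $t_1+t_3=\chi_i(\eta)=t_2'$.
\end{proof}

\begin{proposition}
For the honeycomb network, the twisted cyclic shift is a regrounding.
\end{proposition}
\begin{proof}
Represent $A_\nu$ by a basis $f^\nu_1,\dots,f^\nu_{p+1}$ of $\cR^{p+1}$. We go from $A_2$ to $A_3$ in rounds $c=0,\dots,p$. In round $c$, a leg replaces the last basis vector by $(-1)^{p-c}f^3_{c+1}$. The bridges $p,\dots,c+1$ then move this vector to place $c+1$, changing its sign each time. All legs hang from the lowest strand, so the network is planar. This is the honeycomb.

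Label the white vertex of round $c$ on strand $b+c+1$ by $(a,b,c)$, where $a+b+c=p$. The interior black vertices join the triples $(a+1,b,c)$, $(a,b+1,c)$, $(a,b,c+1)$ with $a+b+c=p-1$. So the graph is invariant under rotation.

At the white vertex $(a,b,c)$, divide $\cR^{p+1}$ by the first $a$, $b$ and $c$ vectors of the three bases. The quotient is free of rank one, and the next vectors give three generators $q_1,q_2,q_3$. At this vertex the basis vector in place $b+c+1$ changes from $f^2_{b+1}$ to $(-1)^bf^3_{c+1}$. Also, $\bar w_0$ sends the $j$-th standard vector to $(-1)^{j-1}$ times the $(p+2-j)$-th. Hence the three weights are, counterclockwise from the left,
\[
(-1)^{p+a}q_1^{-1}q_2,\qquad(-1)^bq_2^{-1}q_3,\qquad(-1)^cq_3^{-1}q_1 .
\]
The twisted shift replaces $(a,b,c)$ by $(b,c,a)$ and $(q_1,q_2,q_3)$ by $((-1)^pq_2,q_3,q_1)$. This permutes the three weights cyclically.
\end{proof}

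By Section~\ref{sec:strategy}, this proves Theorem~\ref{thm:main}(3) in type $A_p$.

\subsection{Type \texorpdfstring{$C_p$}{Cp}}
Embed $\SP_{2p}(\cR,\star)$ in $\GL_{2p}(\cR)$ using the antidiagonal form with alternating signs. A letter $i<p$ unfolds to the commuting pair $i,2p-i$, and $p$ unfolds to itself. A chart of type $C_p$ is the network of the unfolded word, restricted to the weightings whose $L$-distances are symplectic. Two such charts are related by the moves of type $A_{2p-1}$, provided that the intermediate networks are defined at a generic symplectic configuration.

Transversality is tested on one pair of subspaces at a time. In each test that occurs, one subspace is a coordinate subspace for a symplectic basis, and the other is a generic isotropic or coisotropic subspace. It therefore suffices to find an isotropic complement to each coordinate subspace $E$ of rank at least $p$. The other case follows by taking orthogonals.

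Start with the coordinate complement of $E$. It contains no more symplectic pairs than $E$ does. Match each of its pairs $e,f$ with a different pair $e',f'$ in $E$, and replace $e,f$ by $e+e',f-f'$. The result is an isotropic complement. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Local systems and positivity}\label{sec:applications}

The passage from polygons to surfaces is the gluing construction of Fock and Goncharov, as in \cite{GKNW}.

\begin{corollary}
Choose an ideal triangulation of a marked surface and a chart in each triangle. The Jordan points of the glued chart parametrize the decorated twisted local systems whose restriction to each triangle lies in the domain of its chart. Any change of these choices is a composition of the moves in Theorem~\ref{thm:main}.
\end{corollary}
\begin{proof}
Such a local system is glued from its restrictions to the triangles, and these are triples of decorated flags up to the twisted shift \cite[Section 8]{FG06}. Transverse pairs have trivial stabilizer, so the gluing exists and is unique whenever the $L$-distances match. Now apply Theorem~\ref{thm:main} to lifts of triangles and quadrilaterals to the universal cover.
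\end{proof}

Suppose that $\K=\mathbb R$, that the noncommutative rank is at most $1$, and that all $\J_i$ are Euclidean, with positive cones $V_i^{>0}$. A Jordan point is \keyword{positive} if its variables lie in the identity component $L^\circ$ and its angles lie in $\iota(V^{>0})$.

\begin{corollary}
The positive points of all charts define the same set. For a triangle it consists of the triples $(U^-,\,lU,\,y_{i_1}(-t_1)\cdots y_{i_m}(-t_m)\,l'U)$ with $l,l'\in L^\circ$ and $t_k\in V_{i_k}^{>0}$.
\end{corollary}
\begin{proof}
The cones are connected and are stable under sums, inverses and $L^\circ$. So every move is defined on positive points and preserves them. By \eqref{eq:monomials} and \eqref{eq:normalform}, a positive point has the stated form. Conversely, for such a triple $l_{32}\in L^\circ$ by Lemmas~\ref{lem:gallery} and~\ref{lem:potential}. Then all $b_k$ lie in $L^\circ$ by \eqref{eq:ground}, and all $l_k$ do by \eqref{eq:point}.
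\end{proof}

These are the positive triples of Guichard--Wienhard \cite{GW}, with decorations in $L^\circ$.

\end{document}
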